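\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Med}[1]{\left\langle #1 \right\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{The infinite volume limit of generalized mean field disordered models
holds in logarithmic windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a local form of the thermodynamic limit for Gaussian mean field spin
glasses with finitely many spin values, with no convexity assumption. Let $P$ be
the limiting pressure. Almost surely, and simultaneously for all $N$ and $M$,
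adding $M$ spins to a system of size $N$ changes the logarithm of the partition
function by $MP$, up to an error of order
$M^{3/4}+\sqrt{M\log(N+M)}+\log(N+M)$. The free energy per added spin therefore
converges as soon as $M\gg\log N$, and this condition is optimal. The known
convergence theorem for this class gives it for $M\gg N^{3/4}$. Multi-component
spins, Curie-Weiss terms, coupled replicas, odd $p$-spin and bipartite
interactions are all allowed.
\end{abstract}

\section{Introduction}

Guerra and Toninelli proved by interpolation that the free energy per site of the
Sherrington-Kirkpatrick (SK) model converges \cite{GT1}. In \cite{GT2} they
extended the result to Gaussian models with multi-component spins, Curie-Weiss
terms and coupled replicas, under the condition that the covariance be a convex
function of the overlaps. Ising $p$-spin models with odd $p$ were treated by
Panchenko \cite{P14}. The convexity condition has now been removed. Chen, Issa and
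Mourrat solved the centered multi-species Ising models \cite{CIM}. Ho \cite{Ho}
proved convergence for general bounded vector spins, with rate $N^{-1/4}$ when the
spins take finitely many values, and Chen, Ho and Issa identified the limit
\cite{CHI}. See also \cite{BM,CCM}.

These theorems concern $N^{-1}\log Z_N$, which is the average of the first $N$
cavity increments $\log Z_{n+1}-\log Z_n$. The cavity method works with the
increments themselves, and its rigorous versions pass to Ces\`aro means or to
subsequences \cite{ASS,G}. It is natural to ask how many consecutive increments
must be averaged before the limit $P$ appears. By subtraction, the rate of
\cite{Ho} gives
\begin{equation}\label{question}
\frac{\log Z_{N+M}-\log Z_N}{M}\longrightarrow P
\end{equation}
when $M\gg N^{3/4}$. No bound on $\log Z_N-NP$ can give it below the scale
$\sqrt N$, since this is the size of the fluctuations of $\log Z_N$ in a random
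field. For even mixed $p$-spin Ising models, Aronow and Lopatto \cite{AL2} have
determined the unperturbed overlap structure, which governs the disorder average
of a single increment. We know of no such result for the general class, and of no
almost sure result in short windows, even for the SK model at low temperature.

We prove that (\ref{question}) holds almost surely whenever $M\gg\log N$, for
models with finitely many spin values and no convexity. This is the range of the
Erd\H os-R\'enyi law for sums of independent variables \cite{ER}, and it cannot be
enlarged. Our error bound depends on $N$ only through $\log N$, and at $N=0$ it
reduces to the rate of \cite{Ho}.

The main step compares $N+M$ copies of the system of size $N$ with $N$ copies of
the system of size $N+M$. We place the two families on the same sites, so that
they differ in only $M$ sites per copy. A weak hierarchical field makes the
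overlaps of all copies nearly equal. A tangent inequality then bounds the
difference of the free energies, with an error that depends on $M$ and not on $N$.

Several ingredients come from earlier work. Configurations are grouped by their
empirical measure, as in \cite{Ho,CHI} and in the spirit of \cite{GT2}. The use of
log-concavity of the disorder, conditionally on a Gibbs sample, is due to Aronow
and Lopatto \cite{AL1}. Lemma \ref{lock} is a discrete version, with the same
exponent, of the overlap concentration of \cite{Ho,CHI}; see also \cite{BM,CCM}.
Concavity of the free energy in the variances, with its tangent inequality, is
known for products of Ising spins; see \cite[Lemma 1.1]{Dyson}, \cite{1D}, and
\cite{CIM} for the one-body functional. We need it for arbitrary covariances and
log-concave weights (Lemma \ref{tangent}). We prove both lemmas in the form in
which they are used.

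Section 2 fixes the notation. Section 3 contains the theorem and some examples,
Section 4 the proof, and Section 5 some concluding comments.

\section{Basic definitions}

The spins take values in a finite set $S$, with an a priori probability $\nu$ that
charges every point. The partition function is
$$
Z_N=\sum_{\sigma\in S^N}\nu(\sigma_1)\cdots\nu(\sigma_N)\,e^{-\beta H_N(\sigma)},
\qquad Z_0=1 .
$$
We write $\E$ for the disorder average and $\Med{\cdot}$ for the Gibbs average over
independent replicas.

The \emph{type} $\tau(\sigma)$ of a configuration is the empirical measure of its
spins. Let $\cT_N$ be the set of types of size $N$, and $\Sigma_N(\tau)$ the set of
configurations of type $\tau$. Permutations of the sites act transitively on
$\Sigma_N(\tau)$. The \emph{overlap} of two configurations on a set $I$ of sites is
the $S\times S$ matrix
$$
R_I(s,t)=\frac1{|I|}\,\#\{i\in I:\ \sigma_i=s,\ \sigma'_i=t\}.
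$$
We omit $I$ when it is the whole system. The additive order parameters of
\cite{GT2} are linear functions of $\tau$ and $R$.

The Euclidean norm of vectors and matrices is $|\cdot|$, the $\ell^1$ norm is
$|\cdot|_1$, and the operator norm is $\|\cdot\|$. The letter $C$ denotes constants
that depend only on the model. We use the Brascamp-Lieb inequality \cite{BL}: if
$z$ has density proportional to $e^{-U}$, with $U$ smooth and $\nabla^2U>0$, then
\begin{equation}\label{BL}
\Var\varphi(z)\le\E\big[\nabla\varphi\cdot(\nabla^2U)^{-1}\nabla\varphi\big].
\end{equation}

\section{The thermodynamic limit in short windows}

We assume that
\begin{equation}\label{model}
-\beta H_N(\sigma)=X_N(\sigma)+Ng(\tau(\sigma)),\qquad
\E X_N(\sigma)X_N(\sigma')=Nf(R),
\end{equation}
where the $X_N$ are centered and jointly Gaussian, $g$ is Lipschitz and $f$ is of
class $C^2$. Neither $f$ nor $g$ has to be convex.

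To speak of increments we must also say how different sizes share their disorder.
For $1\le M\le N$, we require that the joint law of $(X_N,X_{N+M})$ be invariant
under the permutations of $\{1,\dots,N+M\}$ that preserve $\{1,\dots,N\}$, and that
\begin{equation}\label{nested}
\E\big(X_{N+M}(\rho)-X_N(\sigma)\big)^2\le
C\big(M+\#\{i\le N:\ \rho_i\ne\sigma_i\}\big).
\end{equation}
As shown below, this holds when the same couplings are used for all $N$.

\begin{theorem}\label{main}
Under these assumptions there are constants $P$ and $C$ with the following
property. For all $N\ge0$, $M\ge1$ and $u\ge0$, setting $L=\log(N+M+1)+u$, the
inequality
\begin{equation}\label{bound}
\big|\log Z_{N+M}-\log Z_N-MP\big|\le C\big(M^{3/4}+\sqrt{ML}+L\big)
\end{equation}
holds with probability at least $1-e^{-u}$. With $L=\log(N+M+1)$, it holds for the
expectation of the left side, and almost surely it holds for all but finitely many
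pairs $(N,M)$. In particular, if $M_N/\log N\to\infty$, then
\begin{equation}\label{local}
\lim_{N\to\infty}\ \sup_{M\ge M_N}
\left|\frac{\log Z_{N+M}-\log Z_N}{M}-P\right|=0\qquad\mbox{almost surely.}
\end{equation}
\end{theorem}

{\bf Remark 1.} The case $N=0$ gives the existence of the thermodynamic limit, in
the mean and almost surely, with rate $M^{-1/4}$. The limiting free energy is
$-P/\beta$.

{\bf Remark 2.} The condition $M_N/\log N\to\infty$ is optimal. Take symmetric
Ising spins, $g=0$ and $X_N=\sum_{i\le N}J_i\sigma_i$, so that
$\log Z_N=\sum_{i\le N}\log\cosh J_i$. Fix $c>0$. By Cram\'er's theorem there is
$\delta>0$ such that, for large $N$, the average of $\lceil c\log N\rceil$ terms
exceeds $P+\delta$ with probability at least $N^{-1/2}$. Disjoint windows are
independent, so this happens infinitely often, and (\ref{local}) fails for
$M_N=\lceil c\log N\rceil$.

{\bf Remark 3.} Adding to $X_N$ an independent centered Gaussian field $Y$ of
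bounded variance changes $\log Z_N$ by $\Delta=\log\Med{e^Y}$, and
$\E e^{\pm\Delta}\le C$ by Jensen's inequality. The term $L$ absorbs this change,
as it absorbs bounded deterministic corrections. Thus interactions with repeated
indices may be kept or dropped.

\medskip
For the examples, let $J_{i_1\dots i_p}$ be independent centered Gaussian random
functions on $S^p$, whose law depends only on $p$, and put
$$
X_N(\sigma)=\sum_{p=1}^{p_0}N^{-(p-1)/2}\sum_{i_1,\dots,i_p\le N}
J_{i_1\dots i_p}(\sigma_{i_1},\dots,\sigma_{i_p}).
$$
Then $f$ is a polynomial, and the invariance is clear. Let $d$ be the number of
sites counted in (\ref{nested}). At most $C(M+d)N^{p-1}$ tuples contain a new or
modified site, and they contribute $C(M+d)$ to the variance. The other tuples see
only the change of normalization, and contribute at most $CM^2/N$. So
(\ref{nested}) holds, and the theorem applies to the following systems.

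1. The SK and mixed $p$-spin models, with even or odd $p$, any finite set of spin
values, and deterministic or Gaussian external fields.

2. The same models with a Curie-Weiss interaction, which enters through $g$.

3. Any fixed number $n$ of replicas coupled by a Lipschitz function of their
mutual overlaps. Here $S$ is an $n$-fold product, and the coupling is part of $g$.

4. Potts and discrete Heisenberg spin glasses, and the bipartite model, for which
$S=\{-1,1\}^2$ and $J_{ij}(s,t)=\beta J_{ij}s_1t_2$.

\section{Proof of Theorem 1}

Throughout, $N'=N+M$. We work first at fixed type, with
$$
\Lambda_N(\tau)=\log\frac1{|\Sigma_N(\tau)|}\sum_{\sigma\in\Sigma_N(\tau)}
e^{X_N(\sigma)},\qquad a_N(\tau)=\frac1N\,\E\Lambda_N(\tau).
$$
We call $\tau\in\cT_N$ and $\tau'\in\cT_{N'}$ \emph{neighbours} if
$|\tau-\tau'|_1\le|S|/N$. For $N\ge1$, every type of either size has a neighbour of
the other size.

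\subsection{Fluctuations of the increments}

We begin with concentration. The usual Gaussian inequality bounds the fluctuations
of an increment by $\sqrt N$. Symmetry reduces this to $\sqrt M$.

\begin{lemma}\label{conc}
Let $X,X'$ be centered, jointly Gaussian fields on a finite set $\Omega$. Suppose
that their joint law is invariant under a group acting transitively on $\Omega$,
and that $\E(X'(x)-X(x))^2\le s^2$. Then $D=\log\sum e^{X'}-\log\sum e^X$ satisfies
$\E e^{\lambda(D-\E D)}\le e^{\lambda^2s^2/2}$ for all real $\lambda$.
\end{lemma}

\begin{proof}
Write both fields as linear functions of a standard Gaussian vector $\xi$. Let
$Y=X'-X$, and let $\Med{\cdot}_t$ and $\mathcal Z_t$ be the Gibbs average and the
partition function of $X+tY$. Then $D=\int_0^1\Med{Y}_t\,dt$. Under
$\E\Med{\cdot}_t$, the density of $\xi$ given the sample $x$ is proportional to
$$
\exp\big(-|\xi|^2/2+X(x)+tY(x)-\log\mathcal Z_t\big).
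$$
Since $\log\mathcal Z_t$ is convex in $\xi$, its potential has Hessian at least the
identity. This remains true after tilting by $e^{\lambda Y(x)}$. By (\ref{BL}), the
conditional log-Laplace transform of $Y(x)$ has second derivative at most $s^2$.
By transitivity, the conditional mean $c_t$ of $Y(x)$ does not depend on $x$. Hence
$\E\Med{e^{\lambda(Y-c_t)}}_t\le e^{\lambda^2s^2/2}$. Jensen's inequality, for the
Gibbs average and for the integral over $t$, completes the proof.
\end{proof}

There are at most $(n+1)^{|S|}$ types of size $n$. Taking $X=0$ in the lemma, we
find that with probability at least $1-e^{-u}/2$,
\begin{equation}\label{global}
|\Lambda_n(\tau)-na_n(\tau)|\le C\sqrt{nL}\qquad
\mbox{for } n\in\{N,N'\}\setminus\{0\},\ \tau\in\cT_n .
\end{equation}

Now let $M\le N$, and let $\tau,\tau'$ be neighbours. Split $\Sigma_{N'}(\tau')$
into classes according to the vector $b$ that counts each value among the last $M$
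spins. For each $b$, choose $\rho$ in the class and $\sigma\in\Sigma_N(\tau)$ that
differ in at most $CM$ of the first $N$ sites. Let $\Omega$ be the orbit of
$(\sigma,\rho)$ under the permutations preserving $\{1,\dots,N\}$. The uniform
measure on $\Omega$ has uniform marginals on $\Sigma_N(\tau)$ and on the class.
Lemma \ref{conc} applies to the fields $X_N(\sigma)$ and $X_{N'}(\rho)$ on
$\Omega$, with $s^2=CM$ by (\ref{nested}). If $D_b$ is the corresponding difference
and $\lambda_b$ the relative size of the class, then
$$
\Lambda_{N'}(\tau')-\Lambda_N(\tau)=\log\sum_b\lambda_be^{D_b}.
$$
Let $D^*$ be the maximum of $|D_b-\E D_b|$ over the polynomially many triples
$(\tau,\tau',b)$. The right side is within $D^*$ of the constant
$\log\sum_b\lambda_be^{\E D_b}$, and so within $D^*+\E D^*$ of its mean. By a union
bound, with probability at least $1-e^{-u}/2$ all neighbours satisfy
\begin{equation}\label{incr}
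\big|\Lambda_{N'}(\tau')-\Lambda_N(\tau)-N'a_{N'}(\tau')+Na_N(\tau)\big|
\le C\sqrt{ML}.
\end{equation}

\subsection{A tangent inequality}

\begin{lemma}\label{tangent}
Let $\Omega$ be finite, and let $W\in\R^\Omega$ be a random vector with log-concave
law. Let $X^0,X^1$ be centered Gaussian vectors, independent of $W$, with
covariances $c^0,c^1$, and put $D=c^1-c^0$. Let $G^i$ and $\mathcal Z^i$ be the
Gibbs measure and the partition function with weights $e^{W+X^i}$. If
$\E G^0=\E G^1$, then
$$
\E\log\mathcal Z^1\le\E\log\mathcal Z^0+\tfrac12\,\E\Med{D(x,x)-D(x,x')}_0 ,
$$
where the replicas $x,x'$ are drawn from $G^0$.
\end{lemma}

\begin{proof}
For $z\in\R^\Omega$, let $F(z)=\log\sum_xe^{z_x}$, $G=\nabla F$ and
$\Gamma=\nabla^2F=\mathrm{diag}(G)-GG^T$. In this proof, brackets average over
independent samples $x,y$ from $G$. A tilde on a function of $(x,y)$ means that it
has been centered in each variable with respect to $G$.

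\emph{Step 1.} We claim that, if $z$ has a smooth, positive, log-concave density
$\varrho$, then
\begin{equation}\label{key}
\min_{b\in\R^\Omega}\E\Var_G(DG-b)\le\tfrac12\,\E\Med{\tilde D(x,y)^2}.
\end{equation}
We use the classical $L^2$ duality method. Consider the Hilbert space of functions
$w:\R^\Omega\to\R^\Omega$, modulo those with equal components, with scalar product
$(w,w')=\E\Cov_G(w,w')$. For smooth compactly supported $\psi$, set
$$
v_x=\nabla\psi_x-\sum_yG_y\nabla\psi_y,\qquad
(\cL\psi)_x=-\frac{\dv(\varrho\,G_xv_x)}{\varrho\,G_x}.
$$
Since $\sum_xG_xv_x=0$, we have $\Med{\cL\psi}=0$. Write $v(x,y)$ for the $y$-th
coordinate of $v_x$. Two integrations by parts give, for any compactly supported
vector field $v$,
$$
\int(\dv v-v\cdot\nabla U)^2e^{-U}
=\int\big(v\cdot\nabla^2U\,v+\tr[(\nabla v)^2]\big)e^{-U}.
$$
Apply this to $v_x$ with $e^{-U}=\varrho\,G_x$, for which $\nabla^2U\ge\Gamma$. The
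Jacobian of $v_x$ is
$$
\partial_jv(x,i)=B_x(i,j)-G_j\,v(j,i),
$$
where $B_x=\nabla^2\psi_x-\sum_yG_y\nabla^2\psi_y$ is symmetric and
$\sum_xG_xB_x=0$. Sum over $x$ and drop the term $\tr B_x^2\ge0$. As $v(x,y)$ is
already centered in $x$, we obtain
$$
(\cL\psi,\cL\psi)\ge\E\Med{\tilde v(x,y)^2+v(x,y)v(y,x)}
=\tfrac12\,\E\Med{\big(\tilde v(x,y)+\tilde v(y,x)\big)^2}.
$$
On the other hand $\partial_y(DG)_x=G_y(D(x,y)-(DG)_x)$, so that
$$
(DG,\cL\psi)=\E\Med{\nabla(DG)_x\cdot v_x}=\E\Med{\tilde D(x,y)\,\tilde v(x,y)}.
$$
Since $D$ is symmetric, the Cauchy-Schwarz inequality gives
$(DG,\cL\psi)^2\le\frac12\E\langle\tilde D^2\rangle\,(\cL\psi,\cL\psi)$. This bounds
the projection of $DG$ on the closure of the range of $\cL$.

To get (\ref{key}), it remains to show that any $w$ orthogonal to this range is
constant. Normalize $w_{x_0}=0$ for some $x_0$. The other components solve
$\dv(\varrho\,\Gamma\nabla w)=0$ in the sense of distributions. The matrix $\Gamma$
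is positive definite on these components, so the system is elliptic and $w$ is
smooth. Testing with $\psi=\chi^2w$, for a cutoff $\chi$, gives
$$
\E\Big[\chi^2\sum_j\Var_G(\partial_jw)\Big]\le4\,\E\big[|\nabla\chi|^2\Var_G(w)\big].
$$
Letting $\chi\uparrow1$ with $\sup|\nabla\chi|\to0$, we get $\nabla w=0$.

\emph{Step 2.} Let $\mu=\E G^0$. For $t\in[0,1]$, let $X^t$ be centered Gaussian
with covariance $c^0+tD$, independent of $W$, and put
$$
\theta(t,h)=\E F(W+X^t+h)-\mu\cdot h,\qquad V(t)=\min_h\theta(t,h).
$$
The minimum is attained because $\mu$ charges every point, and $V$ is Lipschitz. We
show that $V$ is concave. Adding $\varepsilon I$ to both covariances changes
$\theta$ by $O(\varepsilon)$ uniformly. We may therefore assume that $W+X^t+h$ has a
smooth, positive, log-concave density.

Let $h$ be a minimizer at $t\in(0,1)$, and let $b'\in\R^\Omega$. The function
$s\mapsto\theta(t+s,h+sb')$ lies above $V(t+s)$ and touches it at $s=0$. By the heat
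equation, its second derivative there is the expectation of
\begin{align*}
\Big(\tfrac12\sum_{i,j}D(i,j)\partial_i\partial_j+b'\cdot\nabla\Big)^2F
&=\Var_G\big(\tfrac12\,\mathrm{diag}\,D-DG+b'\big)
-\tfrac12\Med{\tilde D(x,y)^2}.
\end{align*}
This identity follows by writing the derivatives of $F$ as cumulants of the
indicator vector of $x$. By (\ref{key}), some choice of $b'$ makes the expectation
nonpositive. A continuous function that has such an upper barrier at each interior
point is concave.

Since $\theta$ is convex in $h$ and $\E G^0=\E G^1=\mu$, the point $h=0$ is a
minimizer at $t=0$ and at $t=1$. Concavity and $V(t)\le\theta(t,0)$ give
$\theta(1,0)\le\theta(0,0)+\partial_t\theta(0,0)$. This is the stated inequality.
\end{proof}

\subsection{Overlaps in a weak hierarchical field}

Fix $r\ge2$ and let $\zeta_l=l/r$. We use the Ruelle cascade with leaves
$\alpha\in\mathbb N^{r-1}$. The children of each vertex of depth $l-1$ receive the
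weights $T_j^{-1/\zeta_l}$, where $T_1<T_2<\dots$ are the points of a unit Poisson
process on $(0,\infty)$, independently for different vertices. The weight
$w_\alpha$ of a leaf is the product along its path, and $\sum_\alpha w_\alpha$ is
almost surely finite. Let $\alpha\wedge\alpha'$ be the depth of the last common
ancestor of two leaves.

Put $\phi=\phi(\sigma)=(\mathbf 1_{\sigma_i=s})_{i,s}\in\R^{N\times S}$, so that
$|\phi|^2=N$. Attach independent standard Gaussian vectors $y_{\alpha|l}$ to the
vertices, and consider on $\Sigma_N(\tau)\times\mathbb N^{r-1}$ the Gibbs weights
\begin{equation}\label{field}
w_\alpha\,e^{X_N(\sigma)+Y(\sigma,\alpha)},\qquad
Y(\sigma,\alpha)=\frac1{\sqrt N}\sum_{l=1}^{r-1}y_{\alpha|l}\cdot\phi(\sigma).
\end{equation}
The field $Y$ has variance $r-1$, whatever the value of $N$.

We recall the standard description of two replicas \cite{PT,Pbook}. Write $X_N$ as
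a linear function of a standard Gaussian vector $\xi$, and define
\begin{align*}
F_{r-1}(\xi,z)&=\log\sum_{\sigma\in\Sigma_N(\tau)}e^{X_N(\sigma)+z\cdot\phi(\sigma)},\\
F_{l-1}(\xi,z)&=\frac1{\zeta_l}\log\E_y\,e^{\zeta_lF_l(\xi,z+y/\sqrt N)},
\end{align*}
with $y$ standard Gaussian. By H\"older's inequality these functions are jointly
convex. Set $z_l=(y_1+\dots+y_l)/\sqrt N$, and evaluate $F_l$ at $(\xi,z_l)$.
Consider the chain that draws $\xi$, then each $y_l$ with density
$e^{\zeta_l(F_l-F_{l-1})}$ with respect to the standard Gaussian law, and finally
$\sigma$ with probability $e^{X_N(\sigma)+z_{r-1}\cdot\phi(\sigma)-F_{r-1}}$. Let
$\cF_l$ be generated by $\xi,y_1,\dots,y_l$. Then, under $\E\Med{\cdot}$:
\begin{itemize}
\item $\alpha\wedge\alpha'$ is uniform on $\{0,\dots,r-1\}$;
\item given $\alpha\wedge\alpha'=l$, the replicas $\sigma,\sigma'$ are distributed
as two runs of the chain that share $\cF_l$ and then continue independently.
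\end{itemize}
Let $R_l$ be the overlap of two such runs. If several independent systems, each
with its own field $Y$, use the same weights $w_\alpha$, then their functions $F_l$
add up. Their pairs of replicas are therefore independent given
$\alpha\wedge\alpha'$.

\begin{lemma}\label{lock}
For all $N$, $\tau$ and $r$, we have
$\ \frac1r\sum_{l=0}^{r-1}\E|R_l-\E R_l|^2\le Cr^{-1/3}$.
\end{lemma}

\begin{proof}
Let $m_l=\nabla_zF_l=\E[\phi\,|\,\cF_l]$ and $m_r=\phi$. Let
$V_l=\Cov(\phi\,|\,\cF_l)$ and $K_l=\nabla_z^2F_l$. For $0\le l<r$, put
$$
\Delta_l=\frac{\E|m_{l+1}-m_l|^2}N,\qquad \kappa_l=\frac{\E\|K_l\|}N,\qquad
t_l=\frac{\E\|V_l\|}N .
$$
Then $\sum_l\Delta_l\le1$.

\emph{Step 1: thermal fluctuations.} Differentiating the recursion gives
$$
K_l=\sum_{j>l}\zeta_j\,\E\big[(m_j-m_{j-1})(m_j-m_{j-1})^T\,\big|\,\cF_l\big].
$$
Hence $\zeta_{l+1}V_l\le K_l\le V_l\le NI$. For $l\le r-2$, integration by parts in
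$y_{l+1}$ gives, conditionally on $\cF_l$,
$$
\Cov(m_{l+1},y_{l+1})=\frac{K_l}{\sqrt N},\qquad
\Cov(y_{l+1})=I+\frac{\zeta_{l+1}K_l}N\le2I .
$$
By the Cauchy-Schwarz inequality,
$|K_l|^2/N\le2\,\E[|m_{l+1}-m_l|^2\,|\,\cF_l]$. Also $\kappa_{r-1}\le\Delta_{r-1}$,
since $K_{r-1}=V_{r-1}$. Thus, for all $l$,
\begin{equation}\label{kappa}
\kappa_l^2\le2\Delta_l,\qquad t_l\le\min\Big(1,\frac{r\kappa_l}{l+1}\Big).
\end{equation}
Using the first bound in the minimum for $l<r^{2/3}$, and the second bound with
Cauchy-Schwarz for the other levels, we get $\sum_lt_l\le Cr^{2/3}$.

Let $Q_l=\E[R_l\,|\,\cF_l]$, which is a symmetric matrix. Each entry of $R_l$ has
the form $\phi\cdot A\phi'/N$ with $\|A\|\le1$, so $\E|R_l-Q_l|^2\le Ct_l$. By
polarization, it suffices to bound the variance of $q_l=m_l\cdot Am_l/N$, where $A$
acts at every site as the same orthogonal projection of $\R^S$.

\emph{Step 2: averages over levels.} Let $U_l=\phi\cdot Am_l/N$, so that
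$\E(U_l-q_l)^2\le t_l$. Given $\sigma$, the density of $(\xi,y_1,\dots,y_{r-1})$ is
proportional to
$$
\exp\Big(-\frac{|\xi|^2+\sum_l|y_l|^2}2+X_N(\sigma)+z_{r-1}\cdot\phi
-\frac1r\sum_{l=0}^{r-1}F_l\Big).
$$
For a direction $\omega$ in these variables, joint convexity of $F_l$ gives
$$
(\partial_\omega U_l)^2\le\frac{A\phi\cdot K_lA\phi}{N^2}\,\partial_\omega^2F_l
\le\frac{\|K_l\|}N\,\partial_\omega^2F_l .
$$
Hence, for any set $J$ of levels,
$$
\Big(\partial_\omega\sum_{l\in J}U_l\Big)^2\le
\Big(\frac rN\sum_{l\in J}\|K_l\|\Big)\Big(\frac1r\sum_l\partial_\omega^2F_l\Big).
$$
The last factor is at most the Hessian of the potential in the direction $\omega$,
so (\ref{BL}) bounds the conditional variance. The conditional mean does not depend
on $\sigma$, by permutation symmetry. Therefore
\begin{equation}\label{window}
\Var\Big(\sum_{l\in J}U_l\Big)\le r\sum_{l\in J}\kappa_l .
\end{equation}

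\emph{Step 3: single levels.} For $i<j$ we have
$q_j-q_i\ge2m_i\cdot A(m_j-m_i)/N$, and the right side has second moment at most
$4t_i$. Moreover $0\le\E q_j-\E q_i\le\Delta[i,j]$, where
$\Delta[i,j]=\Delta_i+\dots+\Delta_j$.

Let $d_l=\min(l,r-1-l)$. The levels with $d_l<2r^{2/3}$ contribute $O(r^{2/3})$ to
$\sum_l\Var q_l$. For each other level, let $h=h(l)\ge1$ be the largest integer such
that
$$
2h\le d_l,\qquad h\,\Delta[l-h,l+h]\le r^{2/3}.
$$
Bound $q_l$ from above by the average of $q_j$ over the $h$ following levels, and
from below by the average over the $h$ preceding levels, with the errors just
described. Together with (\ref{window}), this gives
$$
\Var q_l\le C\Big(t_l+\frac1h\sum_{|j-l|\le h}t_j
+\frac r{h^2}\sum_{|j-l|\le h}\kappa_j+\Delta[l-h,l+h]^2\Big).
$$
By (\ref{kappa}), $\sum_{|j-l|\le h}\kappa_j\le Cr^{1/3}$, and $t_j\le r\kappa_j/h$
in this range because $j\ge h$. So $\Var q_l\le C(t_l+r^{4/3}h(l)^{-2})$, and it
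remains to prove that
\begin{equation}\label{cover}
\sum_lh(l)^{-2}\le Cr^{-2/3}.
\end{equation}

If $2(h(l)+1)>d_l$, then $h(l)\ge d_l/4$, and these levels satisfy (\ref{cover}).
For each remaining level, the interval $J_l=[l-h(l)-1,l+h(l)+1]$ has
$\Delta$-mass at least $r^{2/3}/(2h(l))$. Select disjoint intervals $J_c$ among
these greedily, shortest first. Every $J_l$ meets a selected $J_c$ with
$h(c)\le h(l)$, and then $|l-c|\le4h(l)$. The sum over the remaining levels is thus
at most
$$
\sum_c\sum_{l\in\mathbb Z}\max\big(h(c),|l-c|/4\big)^{-2}
\le C\sum_c\frac1{h(c)}\le Cr^{-2/3}\sum_l\Delta_l .
$$
This proves (\ref{cover}) and the lemma.
\end{proof}

\subsection{Comparison of two sizes}

The following estimate is the heart of the proof.

\begin{proposition}\label{compare}
For $1\le M\le N$, $\tau\in\cT_N$ and $\tau'\in\cT_{N'}$,
$$
|a_{N'}(\tau')-a_N(\tau)|\le C\,\frac{M^{3/4}}N+C|\tau-\tau'|_1 .
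$$
\end{proposition}

\begin{proof}
\emph{Step 1: two partitions of the same sites.} Take $N$ disjoint sets
$B_1,\dots,B_N$ of $N$ sites each, and a separate $N\times M$ grid, with rows
$I_1,\dots,I_N$ and columns $I^1,\dots,I^M$. There are $NN'$ sites in all. The
\emph{small} partition consists of the sets $B_i$ and the columns $I^j$. It has $N'$
blocks of size $N$. The \emph{large} partition consists of the $N$ blocks
$B_i\cup I_i$, of size $N'$.

Put an independent copy of the model on each block, with the type fixed to $\tau$
on small blocks and to $\tau'$ on large blocks. The two resulting systems have mean
log-partition functions $NN'a_N(\tau)$ and $NN'a_{N'}(\tau')$.

Their uniform measures have a coupling $\pi$ whose mean Hamming distance is at most
$Cd$, where
$$
d=N\sqrt M+N^2|\tau-\tau'|_1 .
$$
To see this, note that the uniform measures on two type classes of the same size,
with count vectors $b$ and $b'$, can be coupled at Hamming distance $|b-b'|_1/2$.
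Introduce an intermediate law, under which the $B_i$ are uniform of type $\tau$ and
the grid spins have law $\tau$, all independently. To reach the small system,
correct each column. The mean cost is at most $CM\sqrt N\le CN\sqrt M$. To reach the
large system, first draw the count vector $b$ of $I_i$ from its hypergeometric law,
for which $\E|b-M\tau'|_1\le C\sqrt M$. Then correct $I_i$ to the counts $b$, and
$B_i$ to the counts $N'\tau'-b$. The mean cost is at most
$C(\sqrt M+N|\tau-\tau'|_1)$ for each $i$. Gluing the two couplings gives $\pi$.

\emph{Step 2: the tangent inequality.} Label either one of the systems by $0$ and
the other by $1$. Denote their configurations by $\sigma$ and $\rho$, their fields
by $X^{(0)}$ and $X^{(1)}$, and their pressures per site by $a^0$ and $a^1$. Their
covariances are
$$
\mathcal C^k=\sum_{B\ \mathrm{block\ of\ system}\ k}|B|\,f(R_B),\qquad k=0,1.
$$
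This formula makes sense for arbitrary pairs of configurations, and it changes by
at most $C$ when one spin is changed.

Give each block of system $0$ an independent field as in (\ref{field}), with common
weights $w_\alpha$. The sum $Y$ of these fields has variance at most $2Nr$. Truncate
the cascade by keeping the first $n$ children of each vertex, and list them in
uniformly random order. The shuffled vector $(\log T_j)_{j\le n}$ has density
proportional to $\exp(\sum_jx_j-e^{\max_jx_j})$, which is log-concave. So the
truncated vector $(\log w_\alpha)$ has a log-concave law, invariant under the
automorphisms of the finite tree.

Apply Lemma \ref{tangent} to the triples $(\sigma,\rho,\alpha)$ with
$\pi(\sigma,\rho)>0$, taking
$$
W=\log\pi(\sigma,\rho)+\log w_\alpha,\qquad
X^0=X^{(0)}(\sigma)+Y(\sigma,\alpha),\qquad X^1=X^{(1)}(\rho).
$$
By symmetry, both mean Gibbs measures equal $\pi$ times the uniform measure on the
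leaves. Moreover
\begin{align*}
\E\log\mathcal Z^1&=\E\log\sum_\alpha w_\alpha+NN'a^1,\\
\E\log\mathcal Z^0&\le\E\log\sum_\alpha w_\alpha+NN'a^0+Nr,
\end{align*}
where the second line is Jensen's inequality in $Y$.

In the correction term of the lemma, the contribution of $Y$ is nonpositive, since
$Y$ has constant variance. The diagonal values of $\mathcal C^0$ and $\mathcal C^1$
differ by at most $CN^2|\tau-\tau'|_1$. Each replica $(\sigma,\rho)$ has law $\pi$
under $\E\Med{\cdot}_0$, so replacing $\mathcal C^1(\rho,\rho')$ by
$\mathcal C^1(\sigma,\sigma')$ costs at most $Cd$. We conclude that
\begin{equation}\label{aftertangent}
NN'(a^1-a^0)\le C(Nr+d)
+\tfrac12\,\E\Med{\big|\mathcal C^1(\sigma,\sigma')-\mathcal C^0(\sigma,\sigma')\big|}_0 .
\end{equation}
As $n\to\infty$, the truncated Gibbs measure converges almost surely in total
variation, up to the relabeling of the leaves. Hence (\ref{aftertangent}) also holds
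with the full cascade.

\emph{Step 3: the covariance difference.} Condition on $\alpha\wedge\alpha'=l$. The
blocks of system $0$ are then independent, and their overlaps have the law of $R_l$.
Put $\bar R=\E R_l$, $e(I)=|R_I-\bar R|^2$ and
$$
\hat f(R)=f(R)-f(\bar R)-\nabla f(\bar R)\cdot(R-\bar R).
$$
An affine function of the overlap contributes the same amount to $\mathcal C^0$ and
to $\mathcal C^1$, because both partitions cover the same sites. We may therefore
replace $f$ by $\hat f$ in their difference. Now
$$
|\hat f(R)|\le C|R-\bar R|^2,\qquad|\nabla\hat f(R)|\le C|R-\bar R|,
$$
and $R_{B_i\cup I_i}=R_{B_i}+(M/N')(R_{I_i}-R_{B_i})$. It follows that
$$
\big|N'\hat f(R_{B_i\cup I_i})-N\hat f(R_{B_i})\big|\le CM\big(e(B_i)+e(I_i)\big),
$$
and so
$$
|\mathcal C^1-\mathcal C^0|\le CM\sum_{i=1}^N\big(e(B_i)+e(I_i)\big)
+CN\sum_{j=1}^Me(I^j).
$$

Each set $I$ in these sums has at least $M$ sites, and is of one of two kinds.
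Either it is contained in a block of system $0$. Then, by exchangeability within the
block, $R_I$ is the empirical measure of a sample without replacement from that
block. Or its sites lie in distinct blocks of system $0$. Then $R_I$ is an average
of independent bounded matrices with mean $\bar R$. In both cases the conditional
mean of $e(I)$ is at most $2\E|R_l-\bar R|^2+C/M$. Averaging over $l$ and using
Lemma \ref{lock}, we get
$$
\E\Med{|\mathcal C^1-\mathcal C^0|}_0\le CNM\big(r^{-1/3}+M^{-1}\big).
$$

Insert this in (\ref{aftertangent}), and choose $r=\lceil M^{3/4}\rceil+1$. The
result is
$$
NN'(a^1-a^0)\le CNM^{3/4}+CN^2|\tau-\tau'|_1 .
$$
Either system could be labeled $0$, so the proposition follows.
\end{proof}

\subsection{Summation over the types}

Apply Proposition \ref{compare} along the sizes $N,2N,4N,\dots$, followed by one
last step. For all $N<N'$ this gives
$$
|a_{N'}(\tau')-a_N(\tau)|\le CN^{-1/4}+C|\tau-\tau'|_1 .
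$$
Hence there is a Lipschitz function $a$ on the probability measures on $S$ such that
$|a_N(\tau)-a(\tau)|\le CN^{-1/4}$. For neighbours $\tau,\tau'$ and $M\le N$, a
second use of the proposition yields
\begin{align}
N'a_{N'}(\tau')-Na_N(\tau)&=Ma_{N'}(\tau')+N\big(a_{N'}(\tau')-a_N(\tau)\big)
\nonumber\\
&=Ma(\tau)+O(M^{3/4}).\label{meanincr}
\end{align}

Define
$$
\psi(\tau)=g(\tau)-\sum_{s\in S}\tau(s)\log\frac{\tau(s)}{\nu(s)},\qquad
P=\max_\tau\big(a(\tau)+\psi(\tau)\big),
$$
and let $\Psi_n(\tau)=\Lambda_n(\tau)+n\psi(\tau)$. By Stirling's formula,
\begin{equation}\label{types}
\log Z_n=\max_{\tau\in\cT_n}\Psi_n(\tau)+O(\log(n+1)).
\end{equation}
Also, $\psi$ varies by at most $C\log(n+1)/n$ over distances at most $|S|/n$.

Put $\mathcal E(n)=n^{3/4}+\sqrt{nL}+L$. We work on the event where (\ref{global})
holds and, if $M\le N$, where (\ref{incr}) holds too. It has probability at least
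$1-e^{-u}$. For $n\in\{N,N'\}\setminus\{0\}$ we then have
$\Psi_n(\tau)=n(a+\psi)(\tau)+O(\mathcal E(n))$ for all types, and therefore
$$
|\log Z_n-nP|\le C\mathcal E(n).
$$
If $M>N$, this already proves (\ref{bound}).

Let $M\le N$. By (\ref{incr}) and (\ref{meanincr}), all neighbours satisfy
\begin{equation}\label{last}
\Psi_{N'}(\tau')-\Psi_N(\tau)=M(a+\psi)(\tau)+O(\mathcal E(M)).
\end{equation}
Choose $\tau'$ to maximize $\Psi_{N'}$, and let $\tau$ be a neighbour of it. Since
$a+\psi\le P$, equations (\ref{types}) and (\ref{last}) give
$$
\log Z_{N'}-\log Z_N\le MP+C\mathcal E(M).
$$
Conversely, choose $\tau$ to maximize $\Psi_N$, and let $\tau'$ be a neighbour of
it. Then $(a+\psi)(\tau)\ge P-C\mathcal E(N)/N$. As
$M\mathcal E(N)/N\le\mathcal E(M)$, we get
$$
\log Z_{N'}-\log Z_N\ge MP-C\mathcal E(M).
$$
This proves (\ref{bound}).

Integrating the tail bound over $u$ gives the estimate in expectation. For the
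almost sure statement, take $u=3\log(N+M+1)$. There are $n$ pairs with $N+M=n$, so
the exceptional probabilities are summable and the Borel-Cantelli lemma applies.
Dividing by $M$ gives (\ref{local}). \hfill$\Box$

\section{Conclusions}

For Gaussian mean field models with finitely many spin values, the limiting free
energy is already attained by any $M\gg\log N$ consecutive cavity increments. This
holds for almost every realization of the disorder, at every positive temperature,
without convexity and without perturbing the Hamiltonian. The logarithm comes only
from union bounds and from the sum over types. At fixed type, the estimate
(\ref{meanincr}) for the mean increment is uniform in $N$.

Two limitations should be stated. First, finiteness of $S$ is a real restriction
with respect to \cite{GT2,Ho}. Discretizing a continuous spin changes $\log Z_N$ by
a small multiple of $N$. This is harmless for the usual limit, but not in a short
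window. Second, Remark 2 shows that the logarithmic window is necessary for almost
sure convergence, but it says nothing about the disorder average. We have not
decided whether $\E\log Z_{N+1}-\E\log Z_N$ converges for every model in the class.

\end{document}
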